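# Spectral separation for concentrating Dirac operators with arbitrary singular set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D_s=D+s\mathcal A$ be a concentrating family of Dirac operators on a closed manifold. With no transversality or non-degeneracy hypothesis, we prove that $D_s^*D_s$ and $D_sD_s^*$ have only $s^{o(1)}$ eigenvalues in a bounded interval, and at most a power of $\log s$ for real analytic data. The low spectrum is therefore always separated by gaps of length $s^{-o(1)}$. The count $s^{o(1)}$ is optimal. When $\mathcal A$ vanishes to finite, possibly mixed, orders along submanifolds and the normal kernels do not jump, the eigenvalues converge to those of a Dirac type operator on the singular set. This contains the spectral separation and index localization theorems of Maridakis.

## 1. Introduction

Let $D$ be a Dirac operator on a closed $n$-manifold $X$, and let $\mathcal A$ be a bundle map satisfying the concentration condition (2.1). As $s\to\infty$, the solutions of
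$$D_s\xi:=(D+s\mathcal A)\xi=0$$
gather near the set $Z_{\mathcal A}$ where $\mathcal A$ is singular. Maridakis [M2] proved a Spectral Separation Theorem for this family: a fixed number of eigenvalues of $D_s^*D_s$ tend to zero, and the others stay above a positive constant.

His theorem rests on four assumptions. The set $Z_{\mathcal A}$ is cut out transversally, and its strata are closed. At distance $r$ from it, the small part of $\mathcal A^*\mathcal A$ is asymptotic to $r^2Q$, with the same $Q>0$ in all normal directions. Finally, the eigenvalues of $Q$ do not cross. He remarks that other vanishing rates should produce layers of solutions, and possibly jumps in their dimension.

We determine what survives without these assumptions.

- For **every** smooth concentrating pair, the number of bounded eigenvalues is $s^{o(1)}$. For real analytic data it is at most $(\log s)^{C(n)}$. The bound that follows directly from the concentration condition is $O(s^{n/2})$.
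- No fixed function of subpolynomial growth can replace $s^{o(1)}$. This is so even when the transversality assumptions of [M2] hold and $\mathcal A$ vanishes exactly to first order. In particular, the conclusion of [M2] is false in that generality.
- If $\mathcal A$ splits into layers of arbitrary finite vanishing orders and the normal kernels do not jump, then all eigenvalues converge and the index localizes.

We do not decide whether the count is bounded for all real analytic data.

The subject begins with Witten [W]. Prokhorenkov and Richardson [PR] treated isolated singular points, and Bismut and Lebeau [BL] developed the analysis along submanifolds. The general concentration principle is in [M1]. Parker [P] applies concentration to generalized Seiberg–Witten equations, and Lee [L] applies [M2] to $J$-holomorphic curves. For degenerate Witten Laplacians, Delande [D] obtains sharp gaps for a class of isolated critical points. Le Peutrec, Nier and Viterbo [LNV] describe the exponentially small eigenvalues when there are finitely many critical values. I know of no earlier subpolynomial bound for general concentrating pairs.

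Our proof approximates solutions by a short list of semialgebraic functions, away from a semialgebraic set whose dimension is lowered one step at a time. The cells and derivative bounds are variants of those of Yomdin and Gromov [G, Y]; see also [BN]. The main estimate combines a form of the Gordon identity for the Dirac current with the Lipschitz selection theorem of Fefferman and Shvartsman [FS].

Section 2 states the theorems. Section 3 passes from approximation on the fibers of a projection to approximation on a box, and Section 4 iterates this step. Section 5 counts eigenvalues. Section 6 treats vanishing of finite order, and Section 7 gives the example proving optimality. The Appendix contains the semialgebraic lemmas.

## 2. Concentrating pairs and the main theorems

Let $E=E^0\oplus E^1$ be a graded Clifford module over a closed Riemannian $n$-manifold $X$. Its Clifford multiplication is skew-adjoint and satisfies $c(u)^2=-|u|^2$. A compatible connection defines $D=c\circ\nabla:\Gamma(E^0)\to\Gamma(E^1)$. A smooth bundle map $\mathcal A:E^0\to E^1$ forms a *concentrating pair* with $c$ if
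$$\mathcal A^*c(u)=c(u)^*\mathcal A\qquad\text{for all }u\in T^*X.\tag{2.1}$$
We complexify $E$ and take $s>0$. For negative $s$, replace $\mathcal A$ by $-\mathcal A$.

Write $\mathbf D,\mathbf A,\mathbf D_s$ for the odd self-adjoint extensions to $E$. Condition (2.1) says that $\mathbf A$ anticommutes with $c$. Hence
$$\mathbf D_s^2=\mathbf D^2+sB_{\mathcal A}+s^2\mathbf A^2,\qquad B_{\mathcal A}=\sum_j c(e^j)\nabla_{e_j}\mathbf A.\tag{2.2}$$
Let $N^0(s,\lambda)$ and $N^1(s,\lambda)$ count the eigenvalues $\le\lambda$ of $D_s^*D_s$ and $D_sD_s^*$, and put $N=N^0+N^1$. Let $\underline a(x)$ be the least singular value of $\mathcal A_x$, let $b=\sup|B_{\mathcal A}|$, and set
$$Z(s,\lambda)=\{x\in X:\ s^2\underline a(x)^2\le4(\lambda+bs)\}.$$
For fixed $\lambda$ these sets shrink to $Z_{\mathcal A}$. Denote by $\operatorname{cov}(Y,r)$ the least number of balls of radius $r$ covering $Y$.

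**Theorem A (General spectral separation).** *For every concentrating pair there is a function $\varpi(s)=s^{o(1)}$ such that, for all large $s$ and all $1\le\lambda\le s^2$,*
$$N(s,\lambda)\le\varpi(s)\,\operatorname{cov}\big(Z(s,\lambda),\lambda^{-1/2}\big).$$
*If the data are real analytic, one may take $\varpi(s)=(\log s)^{C}$ with $C$ depending only on $n$.*

*In particular, $N(s,1)=O(\varpi(s))$. There is thus a constant $c_0>0$ such that every interval $J\subset[0,1]$ contains an open interval of length $c_0|J|/\varpi(s)$ free of the spectra of $D_s^*D_s$ and $D_sD_s^*$.*

**Corollary 2.1.** *Suppose the data are real analytic and $Z_{\mathcal A}$ has dimension $m$, with arbitrary singularities. There is $\delta>0$ such that $N(s,\lambda)\le(\log s)^{C(n)}\lambda^{m/2}$ for large $s$ and $1\le\lambda\le s^\delta$.*

*Proof.* The Łojasiewicz inequality for $\det\mathcal A^*\mathcal A$ places $Z(s,\lambda)$ within $\lambda^{-1/2}$ of $Z_{\mathcal A}$ when $\delta$ is small. A compact analytic set of dimension $m$ is covered by $O(r^{-m})$ balls of radius $r$. ∎

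**Theorem B (Optimality).** *Let $\omega:[2,\infty)\to[1,\infty)$ be nondecreasing, with $\omega(s)=s^{o(1)}$. On the flat four-torus there is a smooth concentrating pair such that $Z_{\mathcal A}$ consists of eight circles,*
$$C^{-1}\operatorname{dist}(x,Z_{\mathcal A})|\xi|\le|\mathcal A_x\xi|\le C\operatorname{dist}(x,Z_{\mathcal A})|\xi|,$$
*and $N^0(s,\lambda)\ge\omega(s)$ for every $\lambda>0$ and all $s\ge s_0(\lambda)$.*

A fixed number of low eigenvalues therefore requires some hypothesis. The following two suffice.

**Finite order assumption.** The set $Z_{\mathcal A}$ is a finite disjoint union of closed connected submanifolds $Z$ of positive codimension. Near each $Z$ there is a smooth orthogonal splitting $E=\bigoplus_{k=0}^{k_0}E_k$, with $k_0\ge1$, into $\mathbf A$-invariant graded Clifford submodules, some of which may be zero. With $r=\operatorname{dist}(\cdot,Z)$,
$$C^{-1}r^k|\xi|\le|\mathbf A\xi|\le Cr^k|\xi|\qquad\text{on }E_k.$$

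For $k\ge1$, let $a_k(z,y)$ be the term of degree $k$ in the Taylor expansion of $\mathbf A|_{E_k}$ on the normal space at $z\in Z$. The *normal operator*
$$\mathcal N_{k,z}=\sum_\alpha c(e^\alpha)\partial_{y_\alpha}+a_k(z,y)$$
acts in $L^2$ of that space and has compact resolvent.

**Stability assumption.** For each $Z$ and $k\ge1$, the dimension of $\ker\mathcal N_{k,z}$ is independent of $z$.

These kernels then form a graded $\operatorname{Cl}(T^*Z)$-module $F_k$ over $Z$. It carries an odd self-adjoint operator $\mathbf D^Z_k$ of Dirac type, given by (6.2). Write $D^Z_k$ for its part from $F_k^0$ to $F_k^1$, and put $\mathbf D_\infty=\bigoplus_{Z,k}\mathbf D^Z_k$.

**Theorem C (Spectral convergence).** *Make these two assumptions and put $\vartheta=1/(2k_0(k_0+1))$. Let $\mu^i_j(s)^2$ and $(\mu^i_j)^2$ be the $j$-th eigenvalues of $\mathbf D_s^2$ and $\mathbf D_\infty^2$ in degree $i\in\{0,1\}$, with nonnegative square roots. Then, for each $j$,*
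$$\mu^i_j(s)=\mu^i_j+O(s^{-\vartheta}).$$
*If the limit has fewer than $j$ eigenvalues in degree $i$, then $\mu^i_j(s)\to\infty$. In particular, for some $\lambda_0,C>0$ and all large $s$,*
$$N^i(s,\lambda_0)=N^i(s,Cs^{-2\vartheta})=\sum_{Z,k}\dim\ker\big(\mathbf D^Z_k|_{F^i_k}\big).\tag{2.3}$$

**Corollary 2.2 (Index localization).** *Under the same assumptions, $\operatorname{index}D=\sum_{Z,k}\operatorname{index}D^Z_k$.*

*Proof.* The nonzero spectra of $D_s^*D_s$ and $D_sD_s^*$ agree with multiplicity. Thus $\operatorname{index}D=N^0(s,\lambda_0)-N^1(s,\lambda_0)$, and (2.3) applies. ∎

**Remark 2.3.** (1) The assumptions of [M2] imply ours with $k_0=1$. Take for $E_1$ the spectral subbundle of $\mathbf A^2$ near zero. Then $a_1=\sum y_\alpha A_\alpha$, with $A_\alpha A_\beta+A_\beta A_\alpha=2\delta_{\alpha\beta}Q$ and $Q>0$. The matrices $M_\alpha=-c(e^\alpha)A_\alpha$ are self-adjoint, invertible and commuting, and
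$$\mathcal N_{1,z}^2=\sum_\alpha(-\partial_\alpha^2+y_\alpha^2M_\alpha^2-M_\alpha).$$
The kernel is isomorphic to their joint positive space. This is the bundle $S^+$ of [M2], and its rank is constant even if eigenvalues of $Q$ cross. Formula (2.3) then gives the separation proved in [M2].

(2) Stability is automatic in codimension one. There $\mathcal N_{k,z}=c(e)(\partial_y+y^kM)$ with $M$ self-adjoint and invertible.

## 3. Structure of the solutions along the fibers of a projection

### 3.1. Conventions

Sections 3 and 4 and the Appendix take place in $\mathbb R^n$. They involve an integer $d$ and numbers $s,\eta$ with
$$3\le d\le s,\qquad e^{-d}\le\eta\le s^{-C_*}.\tag{3.1}$$
All implicit exponents depend only on $n$, and $C_*=C_*(n)$ is chosen last.

- We write $a\lesssim b$ for $a\le d^{O(1)}b$. A collection has *few* members if their number is $\lesssim1$.
- A quantity is *moderate* if it is at most $\exp(d^{O(1)})$. It is *small* if it is at most $\eta^\kappa$ for some $\kappa=\kappa(n)>0$. By (3.1), a small quantity times $s^{O(1)}$ is small.
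- A set in $O(1)$ real variables is *tame* if it is a Boolean combination of sign conditions on few polynomials of degree $\lesssim1$. A function is tame if its graph is, and a complex matrix is tame if the real and imaginary parts of its entries are. A *wall* is a closed tame set with empty interior.
- A *dictionary* is a list of few tame scalar functions $\phi_\nu$ of moderate size, together with a tame *exceptional set* $\mathcal E$ of small measure. It *represents* a $\mathbb C^p$-valued function $\psi$ on a set $W$ if $\psi-\sum\phi_\nu a_\nu$ is uniformly small on $W\setminus\mathcal E$ for some moderate constant vectors $a_\nu$.

An operator $P=\sum c^j\partial_j+A+B$ with $p\times p$ coefficients, $p\le d$, is *admissible* if:

1. $c(\xi)=\sum\xi_jc^j$ is skew-Hermitian and $c(\xi)^2=-g(\xi,\xi)$, where $|\xi|^2\lesssim g(\xi,\xi)\lesssim|\xi|^2$;
2. $A$ is Hermitian and anticommutes with each $c^j$, while $|A|\le s$ and $|B|\lesssim1$;
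3. there are tame matrices $\tilde c^j,\tilde A,\tilde B$ whose uniform distance from $c^j,A,B$ is $\lesssim\eta$.

We use the Markov and Nikolskii inequalities throughout. For polynomials of degree $\lesssim1$ on a unit cube or ball, they show that the $L^2$, $C^0$ and $C^2$ norms agree up to factors $d^{O(1)}$.

### 3.2. A Fourier lemma

Put $M=2d$, so that $2^{-M}\le\eta$. Let $C_nM\le L\lesssim1$ with $C_n$ large, and let $\Gamma\ge L^4$ be moderate. In the shell $L^4\le|\xi|\le\Gamma$ of $\mathbb R^m$, choose a *net* of few points $\zeta$ such that every $\xi$ in the shell satisfies $|\xi-\zeta|\le L^{-3}|\zeta|$ for one of them.

**Lemma 3.1.** *Let $u$ be a vector-valued $C^1$ function on a unit ball in $\mathbb R^m$, with $|u|+|\nabla u|\lesssim1$. Suppose that for each $\zeta$ in the net there are matrix functions $T_j$ with*
$$\Big|u-\sum_jT_j(\partial_j-i\zeta_j)u\Big|\le\epsilon_0,\qquad|\partial^\alpha T_j|\le\frac{L^{1+|\alpha|}}{|\zeta|}\quad(|\alpha|\le M).\tag{3.2}$$
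*Then, on the concentric ball of radius $1/2$, the $L^2$ distance from $u$ to some polynomial of degree $\lesssim1$ is $\lesssim\Gamma^{m/2}(\epsilon_0+\eta)+\Gamma^{-1}$.*

*Proof.* Take a cutoff $\chi$ supported in the unit ball and equal to one on the smaller ball, with $|\partial^\alpha\chi|\le L^{|\alpha|}$ for $|\alpha|\le M$. An $M$-fold convolution provides one. For $\xi$ in the shell and the corresponding $\zeta$, define
$$\chi_0=\chi,\qquad\chi_{k+1}=\sum_j\big(i(\xi_j-\zeta_j)-\partial_j\big)(\chi_kT_j).$$
Integration by parts gives
$$\widehat{\chi_ku}(\xi)=\widehat{\chi_{k+1}u}(\xi)+O(\epsilon_0\sup|\chi_k|).$$
For $k\le M$, Leibniz's rule writes $\chi_k$ as a sum of at most $(m(M+2))^k$ terms. Each is bounded by
$$(L/|\zeta|)^k\max(L,|\xi-\zeta|)^k\le L^{-2k}.$$
Thus $|\chi_k|\le2^{-k}$, and $|\widehat{\chi u}|\lesssim\epsilon_0+\eta$ on the shell.

The frequencies above $\Gamma$ contribute $\lesssim\Gamma^{-1}$ in $L^2$. The part with frequencies below $L^4$ has derivatives $\lesssim L^{4|\alpha|}$, uniformly in $\alpha$. Its Taylor polynomial of degree $O(L^4)$ therefore approximates it with error $\lesssim\eta$. ∎

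### 3.3. From fibers to boxes

Write $x=(z,y)\in\mathbb R^m\times\mathbb R^q$ with $m\ge1$, and put $I=(-1,1)^q$. We allow $q=0$, in which case the fiber is a point of measure one.

**Proposition 3.2.** *Let $\Omega\subset\mathbb R^m$ be a tame set on which $|z|$ is moderate. Let $P$ be admissible on $\Omega\times2I$, with the $c^j$ Lipschitz in $y$ with constant $\lesssim1$. Fix a dictionary $(\phi_\nu,\mathcal E)$ on $\Omega\times I$. Then there exist a wall $\Sigma\subset\mathbb R^m$, few tame functions $\phi'_\nu$ of moderate size, and a tame set $\mathcal E'$ whose fibers have small measure, with the following property.*

*Let $O\subset\Omega$ be a ball of radius $2$ missing $\Sigma$. Let $\psi\in C^2(O\times\mathbb R^q)$ vanish for $|y|\ge1$, with $\|\psi\|_{C^2}\lesssim1$ and $P\psi$ uniformly small. If the dictionary represents $\psi$ on each fiber $\{z\}\times I$, $z\in O$, then $(\phi'_\nu,\mathcal E')$ represents $\psi$ on $\frac14O\times I$.*

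The coefficients in the hypothesis may depend arbitrarily on $z$. Those in the conclusion are constant.

*Proof.* **Step 1: Cells.** Apply Lemma A.2, with $z$ as the first variables, to the $\phi_\nu$, the coordinates $y$, and the indicator functions of $\mathcal E$ and $\Omega\times I$. Choose the precision so that the errors stay below $\eta$ after multiplication by the moderate quantities in the hypotheses.

Call the cells in $\mathbb R^m$ *base cells*. Each cell $\nu$ in $\mathbb R^n$ has fiber coordinates $\sigma=\sigma(z,y)\in(0,1)^q$, and the Jacobian $dy/d\sigma$ is within a factor $2^q$ of a constant $w_\nu$. Discard the cells contained in $\mathcal E$. Discard also the base cells outside $\Omega$, and those over which the discarded $w_\nu$ add up to more than $|\mathcal E|^{1/2}$.

By Chebyshev's inequality, the remaining base cells cover $\Omega$ up to small measure. Over each of their points $z$, the remaining cells fill a set $U_z\subset I$ with $|I\setminus U_z|$ small. Put the boundaries of all base cells into $\Sigma$. Then $O$ lies in one remaining base cell. There are few base cells, so we may work over a single one.

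Let $Y_\nu(z,\sigma)$ be the polynomial approximation to $y$ on the cell $\nu$. Lemma A.4 provides a wall $\Sigma_1$, which we add to $\Sigma$. Call $z$ *regular* if $\operatorname{dist}(z,\Sigma_1)\ge1/2$. All points of $\frac34O$ are regular. For regular $z$ and $y$ in the cell $\nu$, set
$$\beta^0_j(y)=\partial_{z_j}Y_\nu(z,\sigma),\qquad\Theta(y)=\partial_\sigma Y_\nu(z,\sigma),$$
evaluated at $\sigma=\sigma(z,y)$. Off $U_z$, set $\beta^0_j=0$ and $\Theta=1$.

Let $\mathcal P$ be the space of families $u=(u_\nu)$ of $\mathbb C^p$-valued polynomials in $\sigma$, of the degree given by Lemma A.2. Give it the norm $|u|^2=\sum w_\nu\|u_\nu\|_{L^2}^2$. It does not depend on $z$, and $\dim\mathcal P\lesssim1$. Let $f_zu\in L^2(\mathbb R^q)$ equal $u_\nu(\sigma(z,y))$ on the cell $\nu$, and zero off $U_z$. The norms $\|f_zu\|$ and $|u|$ are comparable.

**Step 2: A finite system on the base.** Let $\psi$ be as in the statement, and put $\Psi_\nu(z,\sigma)=\psi(z,Y_\nu(z,\sigma))$. Let $u_\nu(z)$ be the $L^2(d\sigma)$ projection of $\Psi_\nu(z,\cdot)$ onto our polynomials. The projection has norm $\lesssim1$ in $L^\infty$, so the hypothesis on the fibers makes $\Psi_\nu-u_\nu$ uniformly small.

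Over $\frac34O$, both functions have $C^2$ norm $\lesssim1$ in $(z,\sigma)$, by Lemma A.4. Their difference is therefore small in $C^1$, by interpolation. Moreover $|u|+|\nabla_zu|\lesssim1$.

By the chain rule and the smallness of $|I\setminus U_z|$, the functions
$$f_zu-\psi,\qquad f_z\partial_{z_j}u-(\partial_{z_j}+\beta^0_j\cdot\nabla_y)\psi,\qquad f_z\nabla_\sigma u-\Theta^T\nabla_y\psi,\qquad P\psi$$
have $L^2(\mathbb R^q)$ norm at most $\epsilon=\eta^\kappa$. Here $0<\kappa\le1$ is independent of $\psi$ and $O$. Put
$$h=\epsilon^{1/2},\qquad\Gamma=\epsilon^{-1/(4n)},\qquad F_zu=S_h*f_zu,$$
where $S_h$ is the probability density proportional to $(1-|y/h|^2)_+$. Then $\|F_zu-\psi\|_{H^1}\lesssim\epsilon/h+h\lesssim\epsilon^{1/2}$.

Let $\theta_0^\alpha=dy^\alpha-\sum_j\beta^{0,\alpha}_jdz^j$. Define an operator $\mathcal L=(\mathcal L_1,\mathcal L_2,\mathcal L_3)$ on $\mathcal P$-valued functions of $z$, with values in a sum of copies of $L^2(\mathbb R^q)$, by
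$$\begin{aligned}
\mathcal L_1u&=\sum_j\tilde c(dz^j)f_z\partial_{z_j}u+\sum_\alpha\tilde c(\theta_0^\alpha)\partial_{y_\alpha}F_zu+(\tilde A+\tilde B)F_zu,\\
\mathcal L_2u&=\Gamma(F_zu-f_zu),\\
\mathcal L_3u&=\Gamma(\Theta^T\nabla_yF_zu-f_z\nabla_\sigma u).
\end{aligned}$$
It has the form $\sum a_j(z)\partial_{z_j}+a_0(z)$, with $\|a_j\|\lesssim1$ for $j\ge1$. For the function $u$ obtained from $\psi$, the preceding estimates give
$$\|\mathcal Lu\|\lesssim(s+\Gamma)\epsilon^{1/2}\qquad\text{on }\tfrac34O.\tag{3.3}$$

**Step 3: The system has no large real frequencies.** Let $\ell(z,\xi)=i\sum\xi_ja_j(z)+a_0(z)$. We claim that there is $L_0\lesssim1$ such that, for regular $z$,
$$|\xi|\,|u|\lesssim\|\ell(z,\xi)u\|\qquad(u\in\mathcal P,\ L_0\le|\xi|\le\Gamma).\tag{3.4}$$

Fix $z,\xi,u$, and write $f=f_zu$, $F=F_zu$ and $e=\|\ell(z,\xi)u\|$. Then $\|F\|\lesssim|u|$ and $\|\nabla F\|\lesssim|u|/h$. The last two components of $\ell$ and Markov's inequality give
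$$|\xi|\,\|F-f\|\le e,\qquad\|\Theta^T\nabla F\|\lesssim e+|u|.\tag{3.5}$$
Let $\beta_j$ be the Lipschitz fields of Lemma A.4. That lemma gives, pointwise,
$$|(\beta_j-\beta_j^0)\cdot\nabla F|\lesssim|\Theta^T\nabla F|+\eta|\nabla F|.\tag{3.6}$$
Off $U_z$ this holds because $\Theta=1$ and $|\beta_j|\lesssim1$.

Put $\theta^\alpha=dy^\alpha-\sum_j\beta_j^\alpha dz^j$, regard $\xi$ as the covector $\sum\xi_jdz^j$, and let
$$G=ic(\xi)F+\sum_\alpha c(\theta^\alpha)\partial_{y_\alpha}F+AF.$$
Compare $G$ with the first component of $\ell u$. Replacing the tame coefficients by the true ones costs $\lesssim\eta(\Gamma+h^{-1})|u|\lesssim|u|$. Together with (3.5) and (3.6), this gives $\|G\|\lesssim e+|u|$.

Now take the vector field $v=\sum_j\xi_j(\partial_{z_j}+\beta_j\cdot\nabla_y)$. Put $\Upsilon=ic(v^\flat)$, where $v^\flat$ is dual to $v$ under $g$. This matrix is Hermitian, and its size and Lipschitz constant in $y$ are $\lesssim|\xi|$. Since $\xi(v)=|\xi|^2$ and $\theta^\alpha(v)=0$, the Clifford relations and the concentration condition show that:

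- the Hermitian part of $\Upsilon\,ic(\xi)$ is $|\xi|^2$;
- $\Upsilon c(\theta^\alpha)$ is Hermitian;
- $\Upsilon A$ is skew-Hermitian.

The large term $A$ therefore drops out of the identity
$$\operatorname{Re}\langle G,\Upsilon F\rangle=|\xi|^2\|F\|^2-\frac12\sum_\alpha\big\langle\partial_{y_\alpha}(\Upsilon c(\theta^\alpha))F,F\big\rangle,$$
which follows by integration by parts. Hence $|\xi|\|F\|\lesssim\|G\|+\|F\|\lesssim e+|u|$. By (3.5), $|\xi||u|\lesssim e+|u|$. The last term is absorbed for $|\xi|\ge L_0$, which proves (3.4).

**Step 4: Regularity on the base.** For $L_0\le|\zeta|\le\Gamma$ and $\ell=\ell(z,\zeta)$, put $\ell^+=(\ell^*\ell)^{-1}\ell^*$ and $T_j=-\ell^+a_j$. By (3.4), $\|\ell^+\|+|T_j|\lesssim1/|\zeta|$. Also
$$u-\sum_jT_j(\partial_{z_j}-i\zeta_j)u=\ell^+\mathcal Lu.\tag{3.7}$$

Use the orthonormal Legendre basis of $\mathcal P$. For regular $z$, each entry of $\ell^*\ell$ and $\ell^*a_j$ is a sum of few integrals, over at most $3q$ variables, of tame functions of moderate size. Corollary A.3 gives tame matrices $\tilde T_j$ within $\eta/\Gamma$ of $T_j$, off a tame set of small measure. Add the boundary of that set to $\Sigma$, so that $O$ misses the set. Add also the wall of Lemma A.1 for the entries of $\tilde T_j$.

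On $\frac12O$, the $\tilde T_j$ now satisfy the derivative bounds in (3.2) for some $L\lesssim1$, which we take $\ge\max(L_0,C_nM)$. This $L$ is determined by $M$, $\dim\mathcal P$ and the constants in (3.4). It is independent of $\zeta$ and of the complexity of $\tilde T_j$. We may thus fix $L$ first, and carry out the construction for the few $\zeta$ in the net. This completes the definition of $\Sigma$.

Apply Lemma 3.1, using (3.3) and (3.7). The resulting error is small by the choice of $\Gamma$. So on $\frac14O$ the function $u$ is at small $L^2$ distance from a $\mathcal P$-valued polynomial $u^*$ of degree $\lesssim1$. Both have gradient $\lesssim1$, so $\sup|u-u^*|\le\epsilon'$ for a fixed small $\epsilon'$.

**Step 5: The new list.** If $w_\nu\ge\epsilon'$, then $|u_\nu-u^*_\nu|\lesssim(\epsilon')^{1/2}$ uniformly. Over the remaining base cells, let $\mathcal E'$ be the complement of the remaining cells with $w_\nu\ge\epsilon'$. Its fibers have small measure. For the $\phi'_\nu$, take the monomials in $(z,\sigma(z,y))$ of the degrees just used, each multiplied by the indicator function of a cell. The coefficients of $u^*$ in these monomials are moderate, because $|z|$ is moderate and the degrees are $\lesssim1$. ∎

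## 4. Structure of the solutions near the singular set

We now iterate Proposition 3.2 to prove the local theorem behind Theorem A.

**Theorem 4.1.** *There are $C_*,C,\kappa>0$, depending only on $n$, with the following property. Assume (3.1). On $\{|x|<3\}$, let $P=\sum c^j\partial_j+A+B$ have $p\times p$ coefficients, $p\le d$. Suppose that:*

- *the $c^j$ are skew-Hermitian and $d$-Lipschitz, and $c(\xi)^2=-g(\xi,\xi)$ with $d^{-1}\le g\le d$;*
- *$A$ is Hermitian and anticommutes with the $c^j$, with $|A|\le s$ and $|B|\le d$;*
- *every entry of every coefficient is uniformly within $\eta$ of a polynomial of degree at most $d$.*

*Then there is a subspace $V\subset L^2(\{|x|<1\};\mathbb C^p)$, with $\dim V\le d^C$, such that every $C^2$ solution of $P\psi=0$ satisfies*
$$\operatorname{dist}_{L^2(|x|<1)}(\psi,V)\le\eta^\kappa\|\psi\|_{C^2(|x|<3)}.$$

*Proof.* Consider solutions with $\|\psi\|_{C^2}\le1$. Put $X_m=\{|x|\le1+m/n\}$ and $\rho_Z(x)=\min(1,\operatorname{dist}(x,Z))$. We prove the following statement by descending induction on $m$.

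> $(H_m)$ There are a closed tame set $Z$ of dimension at most $m$, a dictionary, and $0<\delta\le1$ with $\delta^{-1}\lesssim1$, such that the dictionary represents every solution on every ball $B(x,\delta\rho_Z(x))$ with $x\in X_m$.

The statement $(H_n)$ is vacuous for $Z=\mathbb R^n$. Assume $(H_m)$ with $m\ge1$, and put $q=n-m$.

**Step 1: Projections.** Let $Z^{\rm reg}$ be the set of points near which $Z$ is an $m$-dimensional $C^1$ manifold. For $R\in O(n)$, use the coordinates $Rx=(z,y)$. Let $Z^R\subset Z^{\rm reg}$ be the set where the tangent plane is the graph of a linear map $z\mapsto y$ of norm less than $K$.

We choose $K\ge1$ as follows. The intersection of $Z$ with any ball has at most $N_0\lesssim1$ components. For a given $m$-plane, the $R$ for which it is not a graph of slope less than $K/2$ have Haar measure $O(K^{-c})$, with $c=c(n)>0$. So for a suitable $K\lesssim1$, any $N_0$ planes have slope less than $K/2$ for some common $R$. Let $\mathcal R$ be a $1/(10K)$-net in $O(n)$. It has few members, and one of them gives these planes slope less than $K$.

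The set
$$Z'=(Z\setminus Z^{\rm reg})\cup\bigcup_{R\in\mathcal R}\big(\overline{Z^R}\setminus Z^R\big)$$
is tame and has dimension less than $m$. If a ball $B_0$ misses $Z'$, each component of $Z\cap B_0$ lies inside $Z^R$ or misses it. Choosing one tangent plane on each component, we obtain
$$Z\cap B_0\subset Z^R\qquad\text{for some }R\in\mathcal R.\tag{4.1}$$
The fibers $Z^R_z$ are discrete. By cylindrical decomposition, $Z^R$ is the disjoint union of the graphs of few tame maps $y_a(z)$.

**Step 2: Tubes around the graphs.** Let $\kappa'>0$ be fixed below. For each $R\in\mathcal R$, each $a$, and each dyadic $\rho\in[\eta^{\kappa'},1]$, introduce coordinates by
$$Rx=\big(\rho z',\ y_a(\rho z')+\rho y'\big).$$
Let $\Omega$ consist of the $z'$ such that $y_a$ is $C^1$ near $\rho z'$ with slope at most $K$, and the fiber $\{z'\}\times2I$ lies in $X_m$. Write $c'$ for the symbol of $\rho P$ in these coordinates, and put
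$$\chi=(1-|y'|^2)_+^d,\qquad P'=\rho P-\frac{c'(\nabla\chi)}{\chi+\eta}.$$
We have $|\nabla\chi|/(\chi+\eta)\le2d\,\eta^{-1/d}\lesssim1$. Thus $P'$ satisfies the hypotheses of Proposition 3.2, and $|P'(\chi\psi)|\lesssim\eta$ for every solution $\psi$.

We next choose a dictionary on $\Omega\times I$. If $q=0$, take the constant function $1$ and an empty exceptional set. If $q>0$, label each point $(z,y)$ by three data:

- the least index $b$ of a nearest point $y_b(z)\in Z^R_z$;
- the integer $j$ with $2^{-j}\le|y-y_b(z)|<2^{1-j}$;
- the componentwise integer part of $K'2^j(y-y_b(z))$, where $K'=4\sqrt nK/\delta$.

The labels divide $\{\operatorname{dist}(y,Z^R_z)\ge\eta\}$ into few tame sets $W$. The fiber of $W$ through $(z,y)$ has diameter at most
$$\delta\operatorname{dist}(y,Z^R_z)/(4K).\tag{4.2}$$
Take the functions $\chi\phi_\nu1_W$, with exceptional set $\mathcal E\cup\{\operatorname{dist}(y,Z^R_z)<\eta\}$. The new coordinates multiply measures by $\rho^{-n}\le\eta^{-n\kappa'}$. We fix $\kappa'$ so that this set still has small measure.

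Apply Proposition 3.2 to each of the few triples $(R,a,\rho)$. Let $\Sigma_R$ be the union of the resulting walls, written in the variable $z$, and of the wall of Lemma A.1 for the $y_a$ and their first derivatives. Let $Z_1$ be the closure of
$$Z'\cup\bigcup_{R\in\mathcal R}\{x\in Z^R:\ z\in\Sigma_R\}.$$
Then $\dim Z_1<m$.

The new dictionary consists of the old functions and all the functions $\phi'_\nu/\chi$, restricted to $\{\chi\ge1/2\}$ and extended by zero. Its exceptional set is the union of $\mathcal E$, all the sets $\mathcal E'$, and the $2\eta^{\kappa'/2}$-neighborhood of $Z_1$ in $\{|x|<3\}$. In the original coordinates this set has small measure.

**Step 3: Verification of $(H_{m-1})$.** Let $x\in X_{m-1}$ and $\rho_0=\rho_{Z_1}(x)$. If $\rho_0\le\eta^{\kappa'/2}$, the required ball lies in the exceptional set. Otherwise choose a dyadic $\rho\in[\theta\rho_0/2,\theta\rho_0]$, where $\theta=c_nK^{-2}$ and $c_n$ is small. Then $\rho\ge\eta^{\kappa'}$. It suffices to represent the solutions on $B(x,\delta\rho/(10Kd))$. If $\operatorname{dist}(x,Z)\ge\rho/(10Kd)$, this is given by $(H_m)$.

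In the remaining case choose $x_0\in Z$ with $|x-x_0|<\rho/(10Kd)$. The ball $B_0=B(x_0,\rho_0/2n)$ lies in $X_m$ and misses $Z_1$. Choose $R$ as in (4.1), and write $Rx_0=(z_0,y_0)$.

The manifold $Z\cap B_0$ is closed in $B_0$ and has slope less than $K$. Segments from $z_0$ of length less than $\rho_1=\rho_0/(8nK)$ therefore lift to paths in it starting at $x_0$. Since these paths miss $Z_1$, the ball $B(z_0,\rho_1)$ misses $\Sigma_R$. On this ball each $y_b$ is either nowhere defined, or analytic and $K$-Lipschitz. Let $y_a$ be the one whose graph contains $x_0$.

Use the triple $(R,a,\rho)$ and the ball $O=B(z_0/\rho,2)\subset\Omega$. By Lemma A.1, the second derivatives of $y_a$ over $\rho O$ are $\lesssim1/\rho$. Hence $\|\chi\psi\|_{C^2}\lesssim1$ in the new coordinates.

It remains to check the hypothesis on the fibers, which is trivial for $q=0$. Let $\bar x=(z,y)$ be a point of the tube over $O$. A point of $Z$ nearest to $\bar x$ lies within $O(K\rho)$ of $x_0$. By the choice of $\theta$, it lies on one of the graphs over $B(z_0,\rho_1)$. Therefore
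$$\operatorname{dist}(y,Z^R_z)\le2K\operatorname{dist}(\bar x,Z)=2K\rho_Z(\bar x).$$
By (4.2), the fiber of $W$ through $\bar x$ lies in $B(\bar x,\delta\rho_Z(\bar x))$, where $(H_m)$ applies. So the dictionary of Step 2 represents $\chi\psi$ on each fiber over $O$.

Proposition 3.2 now represents $\chi\psi$ on $\frac14O\times I$. This set contains $B(x,\rho/(10Kd))$, on which $|y'|\le1/d$ and hence $\chi\ge1/2$. This proves $(H_{m-1})$.

**Step 4: Conclusion.** In $(H_0)$ the set $Z$ has few points. Outside their $\eta$-neighborhood, $X_0$ is covered by few balls $B(x,\delta\rho_Z(x))$, since each dyadic annulus needs $O(\delta^{-n})$ of them. Make these balls disjoint and remove $\mathcal E$. Let $V$ be spanned by the restrictions of the $\phi_\nu$ to the resulting pieces, multiplied by constant vectors. Its dimension is $\lesssim1$. The error is uniformly small on the pieces, and the omitted set has small measure. ∎

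## 5. Separation of the spectrum

*Proof of Theorem A.* Let $\mathcal V$ be the spectral subspace of $\mathbf D_s^2$ for $[0,\lambda]$. By (2.2), $s^2\|\mathbf A\psi\|^2\le(\lambda+bs)\|\psi\|^2$ on $\mathcal V$. Hence
$$\int_{Z(s,\lambda)}|\psi|^2\ge\tfrac34\|\psi\|^2\qquad(\psi\in\mathcal V).\tag{5.1}$$

As in [JL], we turn elements of $\mathcal V$ into exact solutions by adding a variable. Let $\gamma$ be the grading operator. The operator $H=i\gamma\mathbf D_s$ is self-adjoint, and $H^2=\mathbf D_s^2$. For $\psi\in\mathcal V$, the section $\Psi(x_0,\cdot)=e^{x_0H}\psi$ solves
$$(i\gamma\,\partial_{x_0}+\mathbf D_s)\Psi=0\qquad\text{on }\mathbb R\times X.$$
The matrix $i\gamma$ is a further Clifford generator, and it anticommutes with $\mathbf A$.

Iterating the elliptic estimate for $\mathbf D$ gives $\|\psi\|_{H^k}\le C_ks^k\|\psi\|$ on $\mathcal V$. Thus $\|\Psi\|_{C^2}\le Cs^{n+3}\|\psi\|$ on $|x_0|\le\lambda^{-1/2}$.

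Fix a finite atlas with orthonormal frames, analytic if the data are. Put $\varrho=\varrho_0\lambda^{-1/2}$, with $\varrho_0>0$ fixed and sufficiently small. Cover $(-\varrho/2,\varrho/2)\times Z(s,\lambda)$ by
$$N_1\le C\operatorname{cov}\big(Z(s,\lambda),\lambda^{-1/2}\big)\le C's^n$$
coordinate balls of radius $\varrho$ centered on $\{0\}\times X$, whose triples lie in the charts. Rescale each to the unit ball.

Take $\eta=s^{-C_1}$, with $C_1=C_1(n)$ large. For large $s$, Theorem 4.1 applies in dimension $n+1$, uniformly over these balls, with the following choices of $d$.

- For smooth data, take $d=\lceil s^\varepsilon\rceil$ for any fixed $0<\varepsilon<1$. Jackson's theorem approximates the coefficients within $O(sd^{-k})$ for every $k$.
- For analytic data, take $d=\lceil C_2\log s\rceil$, with $C_2$ depending on the data. Taylor polynomials approximate the coefficients within $O(se^{-cd})$.

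Suppose that $\dim\mathcal V>N_1d^C$. Then some unit vector $\psi\in\mathcal V$ has $\Psi$ orthogonal, on each ball, to the space $V$ of Theorem 4.1. The integral of $|\Psi|^2$ over the union of the balls is then $O(s^{3n+6}\eta^{2\kappa})$.

On the other hand, each slice $\Psi(x_0,\cdot)$ with $|x_0|\le\varrho$ belongs to $\mathcal V$ and has norm at least $e^{-1}$. By (5.1), the same integral is at least $c\varrho\ge c'/s$. These bounds contradict each other when $C_1$ is large.

Thus $N(s,\lambda)\le N_1d^C$. The exponent $C$ depends only on $n$, and $\varepsilon$ is arbitrary, so both eigenvalue bounds follow. Finally, the eigenvalues cut $J$ into at most $N(s,1)+1$ intervals, which gives the gap. ∎

## 6. Vanishing of finite order and a Poincaré type inequality

We make the assumptions of Theorem C. Fix a component $Z$ of codimension $q$ and an order $k\ge1$, and put $t=s^{1/(k+1)}$.

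Projecting the connection to $E_k$ defines a Dirac operator $\mathbf D_k$. The remaining blocks of $\mathbf D$ are bundle maps independent of $s$. Identify a tube around $Z$ with part of the normal bundle by the exponential map and radial parallel transport. Make this identification unitary by multiplying by the square root of the volume ratio. The expansion in Fermi coordinates ([BL, Theorem 8.18], [M2, Section 4]) reads
$$\mathbf D_k+s\mathbf A=\mathcal D^V+sa_k+\mathcal D^H+\mathcal B_k+sa_k'+O(r^2\nabla^V+r\nabla^H+r+sr^{k+2}).\tag{6.1}$$
Here $\mathcal D^V$ and $\mathcal D^H$ are the vertical and horizontal Dirac operators, $\mathcal B_k$ is an odd endomorphism of $E_k|_Z$, and $a_k'$ is the Taylor term of $\mathbf A|_{E_k}$ of degree $k+1$.

We have $\mathcal N_{k,z}^2=-\Delta+a_k^2+O(|y|^{k-1})$, with $a_k^2\ge c|y|^{2k}$. So these operators have compact resolvent, and the common domain $\{u\in H^1:|y|^ku\in L^2\}$. Weighted elliptic estimates show that $L^2$ solutions with Schwartz right-hand side are Schwartz.

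By stability, the nonzero spectrum of $\mathcal N_{k,z}$ is bounded away from zero, and the projection $\Pi_k(z)$ onto the kernel is smooth in $z$. Differentiating the equation shows that smooth sections of $F_k$, and all their $z$-derivatives, are Schwartz in $y$. Clifford multiplication by $T^*Z$ anticommutes with $\mathcal N_{k,z}$, so it preserves $F_k$. Thus
$$\mathbf D_k^Z=\Pi_k(\mathcal D^H+\mathcal B_k+a_k')\big|_{F_k}\tag{6.2}$$
is an odd operator with principal symbol $c|_{T^*Z}$.

For a section $u$ of $F_k$, put $J_su(z,y)=\chi(|y|)t^{q/2}u(z,ty)$, where $\chi$ is a fixed cutoff equal to one near zero. Sum these maps over $Z$ and $k$. The resulting map $J_s$ preserves the grading, and $J_s^*J_s=1+O(s^{-\infty})$.

**Lemma 6.1.** *For every $\psi\in H^1(X;E)$ and large $s$,*
$$\|(1-J_sJ_s^*)\psi\|\le Cs^{-1/(2k_0+2)}\big(\|\mathbf D_s\psi\|+\|\psi\|\big).$$

*Proof.* It suffices to bound the distance from $\psi$ to the range of $J_s$. Fixed cutoffs and the projections to the $E_k$ have bounded commutators with $\mathbf D_s$, so we may treat each piece separately. Away from $Z_{\mathcal A}$, and on $E_0$, formula (2.2) gives $\|\mathbf D_s\psi\|\ge cs\|\psi\|$.

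Let $\psi$ be a section of $E_k$ supported in the tube, and put $P=\mathbf D_k+s\mathbf A$. Since $\nabla(\mathbf A|_{E_k})=O(r^{k-1})$, the Weitzenböck formula gives
$$\|P\psi\|^2\ge\|\nabla\psi\|^2+t^2\int\big(c(tr)^{2k}-C(tr)^{k-1}\big)|\psi|^2-C\|\psi\|^2.$$
It follows that
$$\|\nabla\psi\|+\|sr^k\psi\|\le C(\|P\psi\|+t\|\psi\|).\tag{6.3}$$
It also follows that $\|P\psi\|\ge t\|\psi\|$ if $\psi$ is supported in $r\ge\delta/2$, where $\delta=t^{-1/2}$. Split $\psi$ by a radial cutoff at scale $\delta$. The outer part has norm at most $Ct^{-1}(\|P\psi\|+t^{1/2}\|\psi\|)$.

Let $\psi_0$ be the inner part. Take functions $\chi_j$ on $Z$, supported in balls $B(z_j,\delta)$, with $\sum\chi_j^2=1$ and $\sum|\nabla\chi_j|^2\le Ct$. On the support of $\psi_j=\chi_j\psi_0$, freezing coefficients at $z_j$ gives
$$P=P_j+O(\delta)(\nabla+sr^k)+O(1),\qquad P_j=\sum_lc(dz^l)\partial_{z_l}+\big(\mathcal D^V+sa_k(z_j,y)\big).$$
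The two summands of $P_j$ anticommute, and the second is $t\mathcal N_{k,z_j}$ after rescaling. If $\Pi^t$ denotes the rescaled projection, then
$$\|P_j\psi_j\|\ge ct\|(1-\Pi^t(z_j))\psi_j\|.$$
Also $\Pi^t(z)-\Pi^t(z_j)=O(\delta)$ on the support of $\psi_j$. By (6.3),
$$t\|(1-\Pi^t)\psi_j\|\le C(\|P\psi_j\|+t^{1/2}\|\psi_j\|).$$
Square and sum over $j$, using that $\Pi^t$ commutes with the $\chi_j$. We obtain
$$\|(1-\Pi^t)\psi_0\|\le Ct^{-1}(\|P\psi\|+t^{1/2}\|\psi\|).$$
Since $\Pi^t\psi_0$ is within $O(s^{-\infty})\|\psi\|$ of the range of $J_s$, the lemma follows. ∎

*Proof of Theorem C.* Put $W_s=\mathbf D_sJ_s-J_s\mathbf D_\infty$. For a section $u$ of $F_k$, formula (6.1) writes $W_su$ as a sum of three terms.

1. The first is the rescaled and cut off section $(1-\Pi_k)(\mathcal D^H+\mathcal B_k+a_k')u$. It is annihilated by $J_s^*$ up to $O(s^{-\infty})\|u\|_{H^1}$.
2. The second is the off-diagonal part of $\mathbf D$ applied to $J_su$. Normalized Schwartz functions at scales $t'<t''$ have overlap $O((t'/t'')^{q/2})$. For two different layers this is $O(s^{-\vartheta})$.
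3. The third is a remainder of norm $O(t^{-1})\|u\|_{H^1}$.

Therefore
$$\|W_su\|\le C\|u\|_{H^1},\qquad\|J_s^*W_su\|\le Cs^{-\vartheta}\|u\|_{H^1}.\tag{6.4}$$
In particular $\langle\mathbf D_\infty u,v\rangle=\lim\langle\mathbf D_sJ_su,J_sv\rangle$. So $\mathbf D_\infty$ is symmetric and, being elliptic, self-adjoint on $H^1$.

Let $R_s=(\mathbf D_s-i)^{-1}$ and $R=(\mathbf D_\infty-i)^{-1}$. Lemma 6.1, applied to $R_s^*$, gives $\|R_s(1-J_sJ_s^*)\|\le Cs^{-\vartheta}$. Moreover
$$R_sJ_s-J_sR=-R_s(1-J_sJ_s^*)W_sR-R_sJ_sJ_s^*W_sR.$$
With (6.4), this yields $\|R_s-J_sRJ_s^*\|\le Cs^{-\vartheta}$.

We may replace $J_s$ here by the isometry $J_s(J_s^*J_s)^{-1/2}$. Both operators are then compact and normal, so their spectra are within $O(s^{-\vartheta})$ of each other. The Riesz projections around each nonzero eigenvalue of $R$ are also $O(s^{-\vartheta})$ apart. Summed over the eigenvalues $\pm\mu$ of $\mathbf D_\infty$, these projections preserve the grading. Their ranks therefore agree in each degree for large $s$, which proves the theorem. ∎

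## 7. An example on the four-torus

We first construct a family of normal operators of order one whose kernel jumps.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put $\sigma(y)=\sum y_\alpha\sigma_\alpha$. Let $W=W_0\oplus W_1$, where
$$W_0=\mathbb C^2,\qquad W_1=\Big\{w\in(\mathbb C^2)^3:\ \sum\sigma_\alpha w_\alpha=0\Big\}.$$
Write $y\cdot w=\sum y_\alpha w_\alpha$, and let $\pi$ be the orthogonal projection of $(\mathbb C^2)^3$ onto $W_1$. On $W_1$, the Hermitian map $\pi\sigma(y)$ is the Rarita–Schwinger symbol. It satisfies
$$(\pi\sigma(y)w)_\alpha=\sigma(y)w_\alpha-\tfrac23\sigma_\alpha(y\cdot w),\qquad y\cdot(\pi\sigma(y)w)=\tfrac13\sigma(y)(y\cdot w).\tag{7.1}$$
It is invertible for $y\ne0$. Indeed, if it annihilates $w$, the second formula gives $y\cdot w=0$, and the first then gives $w=0$.

Let $K(y)$ be the Hermitian off-diagonal endomorphism of $W$ whose block $W_1\to W_0$ is $w\mapsto y\cdot w$. Put
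$$G_\tau(y)=\big(\sigma(y)\oplus(-3\pi\sigma(y))\big)+\tau K(y).$$
This is linear in $y$, and invertible for $y\ne0$ and $\tau$ near zero. On functions $\Phi:\mathbb R^3\to\operatorname{Hom}(W,\mathbb C^2)$, define
$$L(\tau)\Phi=\sum\sigma_\alpha\partial_\alpha\Phi+\Phi\,G_\tau(y),\qquad H(\tau)=\begin{pmatrix}0&L(\tau)^*\\L(\tau)&0\end{pmatrix}.$$

**Lemma 7.1.** *Near $\tau=0$, the operator $H(\tau)$ has an analytic eigenvalue $\mu(\tau)$ with $\mu(0)=0$ and $\mu'(0)\ne0$. It has an analytic unit eigenfunction $\phi_\tau$, which is Schwartz uniformly in $\tau$.*

*Proof.* Define
$$\Phi_0(y)(w_0,w)=e^{-|y|^2/2}w_0,\qquad\Phi_1(y)(w_0,w)=e^{-|y|^2/2}\,y\cdot w.$$
Clearly $L(0)\Phi_0=0$. The definition of $W_1$ gives $\sum\sigma_\alpha\partial_\alpha\Phi_1=-\sigma(y)\Phi_1$, while (7.1) gives $\Phi_1G_0=-\sigma(y)\Phi_1$. Hence $L(0)^*\Phi_1=0$.

Since $\Phi_0K=\Phi_1$, the compression of $H'(0)$ to $\ker H(0)$ is nonzero. By analytic perturbation theory [K, Chapter VII], its eigenvalues are the derivatives of the eigenvalue branches through zero. The Schwartz bounds follow as in Section 6. ∎

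*Proof of Theorem B.* Replacing $\omega$ by $\omega+\log s$, we may assume that it is unbounded. Put
$$s_j=\inf\{s\ge2:\ 3\omega(s)\ge j\},\qquad\varepsilon_j=c\,s_j^{-1/4},\qquad l_j=j^{-2},$$
with $c>0$ sufficiently small. Since $\omega(s)=s^{o(1)}$, the $\varepsilon_j$ decrease faster than any power of $j$.

Choose disjoint intervals $(z_j-l_j,z_j+l_j)$ in $\mathbb R/2\pi\mathbb Z$. Let $\chi$ be a cutoff supported in $(-1,1)$ and equal to one on $[-\frac12,\frac12]$. The functions
$$g(z)=\sum_j\varepsilon_j(z-z_j)\chi\big((z-z_j)/l_j\big),\qquad f=\mu^{-1}\circ g$$
are smooth. On $(\mathbb R/2\pi\mathbb Z)^4$, with coordinates $(z,y)$, let
$$D_s=\partial_z+\begin{pmatrix}0&L_s^*\\L_s&0\end{pmatrix},\qquad L_s\Phi=\sum\sigma_\alpha\partial_{y_\alpha}\Phi+s\,\Phi\,G_{f(z)}(\sin y_1,\sin y_2,\sin y_3).$$
Then $D_0$ is a Dirac operator. Condition (2.1) holds because right multiplication by $G_\tau$ is Hermitian and commutes with the $\sigma_\alpha$.

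The singular set is $\{y\in\{0,\pi\}^3\}$, and the stated bounds on $\mathcal A$ hold. As a section of the rank three bundle spanned by its coefficient matrices, $\mathcal A$ is transverse to zero. The transversality assumptions of [M2] therefore hold as well.

For $\omega(s)\le j\le3\omega(s)$, consider
$$\psi_j=\chi\big(2(z-z_j)/l_j\big)\,e^{-\sqrt s\,\varepsilon_j(z-z_j)^2/2}\;\chi(|y|)\,s^{3/4}\phi_{f(z)}(\sqrt s\,y).$$
On its support, the normal eigenvalue $\sqrt s\,g(z)$ cancels the derivative of the Gaussian in $z$. Relative to $\|\psi_j\|$, the remaining terms of $D_s\psi_j$ have the following sizes.

- Differentiating $\phi_{f(z)}$ gives $O(\varepsilon_j)$.
- Replacing $\sin y_\alpha$ by $y_\alpha$ gives $O(s^{-1/2})$.
- The cutoffs give $O(s^{-\infty})$, because $\sqrt s\,\varepsilon_jl_j^2\ge s^{1/4-o(1)}$.

Thus $\|D_s\psi_j\|=o(1)\|\psi_j\|$ uniformly in these $j$. There are at least $\omega(s)$ such sections, and their supports are disjoint. The min–max principle gives $N^0(s,\lambda)\ge\omega(s)$ for each $\lambda>0$ and large $s$. ∎

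## Appendix A. Semialgebraic lemmas

We keep the conventions of Section 3.1. In a bounded number of variables, cylindrical decomposition and quantifier elimination have polynomial complexity [BPR, Chapters 11 and 14]. Consequently:

- few tame sets have an adapted cylindrical decomposition into few tame connected cells;
- Boolean combinations of few tame sets are tame, as are sets defined from them using $O(1)$ quantified variables;
- a tame relation admits a tame choice function.

The frontier $\overline S\setminus S$ of a semialgebraic set has smaller dimension than $S$. In a ball of radius $O(1)$, the $\epsilon$-neighborhood of a wall has measure $\lesssim\epsilon$ [Wo].

Off a wall, a tame function $f$ is analytic and is locally a simple root of one of few polynomials $p(x,\cdot)$. Implicit differentiation writes $\partial^\alpha f$ as a rational function of $(x,f)$ of degree $O(|\alpha|\deg p)$. So derivatives of order $\lesssim1$ are tame.

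A sum of few tame functions need not be tame. Lemma A.2 and Corollary A.3 deal with this.

**Lemma A.1.** *Given few real tame functions and an integer $1\le M\lesssim1$, there is a wall $\Sigma$ with the following property. On a ball $B=B(x,\rho)$ missing $\Sigma$, each function $f$ is either nowhere defined, or analytic and of constant sign, with*
$$|\partial^\alpha f(x)|\le(4M/\rho)^{|\alpha|}\sup_B|f|\qquad(|\alpha|\le M).$$
*If $f>0$, then also $|\nabla\log f(x)|\le C\rho^{-1}\sup_B|\log f|$. The corresponding one-variable bounds hold on segments parallel to an axis which miss $\Sigma$.*

*Proof.* Let $\Sigma$ contain the boundaries of the domains and the wall off which the functions are analytic. Add the boundaries of the sign sets of all $\partial^\alpha f$ with $|\alpha|\le M+1$, and of the $\partial_j^2\log f$.

If $g''$ has constant sign on $[-h,h]$, then $|g'(0)|\le2h^{-1}\sup|g|$. Apply this $|\alpha|$ times with $h=\rho/(2M)$. For the logarithmic bound, apply it once to $\log f$. ∎

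**Lemma A.2.** *Let $f_\nu$ be few tame functions of moderate size on a box in $\mathbb R^N$ with moderate sides, where $N=O(1)$. Let $0<\epsilon<1/2$ have moderate inverse. Then there are families $\mathcal C_l$, $0\le l\le N$, each consisting of few disjoint tame subsets ("cells") of the projection of the box to $\mathbb R^l$, such that $\mathcal C_0$ is a point and:*

1. *Each cell of $\mathcal C_l$, $l\ge1$, has the form $\{x'\in\omega,\ a(x')<x_l<b(x')\}$, with $\omega\in\mathcal C_{l-1}$ and $a,b$ tame. The width $b-a$ has moderate inverse and varies by a factor of at most $2$.*
2. *Over each point of each $\omega\in\mathcal C_{l-1}$, these cells cover the vertical segment of the box up to length $\epsilon$.*
3. *The coordinates $\sigma_l=(x_l-a)/(b-a)$ identify each cell of $\mathcal C_N$ with $(0,1)^N$. On it, each $f_\nu$ and each of the $N$ widths is uniformly within $\epsilon$ of a polynomial in $\sigma$ of degree $\lesssim1$.*

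*In particular, an indicator function among the $f_\nu$ is constant on each cell of $\mathcal C_N$.*

*Proof.* The last assertion follows from (3) and the connectedness of the cube. We prove the rest by induction on $N$, the case $N=0$ being trivial.

Choose $M\lesssim1$ with $2^{-M}\sup|f_\nu|\le\epsilon/4$, and take the wall of Lemma A.1. Take a cylindrical decomposition adapted to the wall and the box. Its open cells in the box are bands $a_0(x')<x_N<b_0(x')$ over open cells in $\mathbb R^{N-1}$.

In each band use $\tau=(x_N-a_0)/(b_0-a_0)$, and discard $\tau\notin(\epsilon',1-\epsilon')$. Cut the rest into $O(M\log(1/\epsilon'))$ intervals $J$ with $|J|\le\operatorname{dist}(J,\{0,1\})/(8M)$. Let $\sigma_N$ be the normalized coordinate of $J$. Lemma A.1 gives
$$|\partial_{\sigma_N}^kf_\nu|\le2^{-k}\sup|f_\nu|\qquad(k\le M)$$
for the real and imaginary parts. So $f_\nu$ is within $\epsilon/2$ of its Taylor polynomial of degree $M-1$ in $\sigma_N$. The coefficients are tame functions of $x'$ of moderate size.

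Apply the inductive hypothesis, with precision $\epsilon/(2M)$, to the following few functions, extended by zero:

- all these Taylor coefficients, and the widths $b_0-a_0$;
- the indicator functions of the open cells in $\mathbb R^{N-1}$;
- the indicator functions of the nonempty sets $\{2^j\le b_0-a_0<2^{j+1}\}$ with $2^j\ge\epsilon'$.

Each resulting cell has positive measure, so it lies in one of the open cells. Over it, keep the pieces of those bands whose widths lie in one of these dyadic ranges. The discarded length is $\epsilon'$ times a moderate quantity. A suitable $\epsilon'$ with moderate inverse gives (2). ∎

**Corollary A.3.** *Let $G(z)$ and $H(z)$ be square matrices with few rows. Suppose that each entry is a sum of few integrals $\int k(z,y)\,dy$, where $k$ is tame, of moderate size, and supported in a fixed box with moderate sides. Let $\Lambda$ and $\epsilon^{-1}$ be moderate. Then there are a tame matrix $T$ and a tame set of measure at most $\epsilon$, off which $|T-G^{-1}H|\le\epsilon$ wherever $|G^{-1}|\le\Lambda$.*

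*Proof.* Apply Lemma A.2 to all the integrands at once, with $z$ first and with sufficiently high precision. On a cell, the fiber Jacobian is a product of widths. Integrating in the fiber coordinates thus approximates $G$ and $H$, on each base cell, by matrices $\tilde G$ and $\tilde H$ which are polynomial in the coordinates of that base cell. Put $T=\tilde G^{-1}\tilde H$ where this is defined, and $T=0$ elsewhere. Its entries are piecewise rational functions of degree $\lesssim1$ in $O(1)$ tame functions, and so are tame. ∎

The last lemma uses the following theorem [FS, Theorem 1.1].

> Let $\mathcal K$ assign a nonempty compact convex subset of $\mathbb R^q$ to each point of a metric space. If $\mathcal K$ has an $R$-Lipschitz selection on every subset with at most $2^q$ points, then it has a $C(q)R$-Lipschitz selection on the whole space.

**Lemma A.4.** *Let $\omega\subset\mathbb R^m$ be tame. Let $Y_\nu:\omega\times[0,1]^q\to\mathbb R^q$ be few tame maps of size $O(1)$, polynomial in $\sigma$ of degree $\lesssim1$, with tame Legendre coefficients. There is a wall $\Sigma_1\subset\mathbb R^m$ such that the following holds at each $z\in\omega$ with $\operatorname{dist}(z,\Sigma_1)\ge1/2$.*

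*The derivatives of the $Y_\nu$ of order at most two are $\lesssim1$. Moreover, there are maps $\beta_j:\mathbb R^q\to\mathbb R^q$, with size and Lipschitz constant $\lesssim1$, such that for all $\nu$ and $\sigma$,*
$$\beta_j(Y_\nu(z,\sigma))-\partial_{z_j}Y_\nu(z,\sigma)=\partial_\sigma Y_\nu(z,\sigma)\,w+e$$
*for some vectors $w,e$ with $|w|\lesssim1$ and $|e|\lesssim\eta$.*

*Proof.* We may assume $q\ge1$. The derivative bounds follow from Lemma A.1, applied to the Legendre coefficients.

Fix $j$ and put $R=C_nd$, with $C_n$ large. For $z$ off the wall just obtained, give the set of pairs $(\nu,\sigma)$ the metric in which distinct pairs have distance $|Y_\nu(z,\sigma)-Y_{\nu'}(z,\sigma')|+\eta$. Put
$$\mathcal K(\nu,\sigma)=\{\partial_{z_j}Y_\nu+(\partial_\sigma Y_\nu)w:\ |w|\le R\}.$$
Call $z$ *bad* if $\mathcal K$ has no $R$-Lipschitz selection on some set of $2^q$ pairs. The bad set is a union of few tame pieces. On each piece such pairs can be chosen as $(\nu_a,\sigma_a(z))$, with $\nu_a$ constant and $\sigma_a$ tame.

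Put $V_a(z)=Y_{\nu_a}(z,\sigma_a(z))$. Apply Lemma A.1 to the $\sigma_a$, to the components $\Delta$ of the differences $V_a-V_b$, and to the functions $|\Delta|+\eta$. Add the resulting wall to $\Sigma_1$. At a bad point at distance at least $1/2$ from it, we would have
$$|\partial_{z_j}\sigma_a|\le C,\qquad|\partial_{z_j}\Delta|\le C\log(1/\eta)(|\Delta|+\eta)\le Cd(|\Delta|+\eta).$$
By the chain rule, the vectors $\partial_{z_j}V_a$ would then form an $R$-Lipschitz selection on the chosen pairs. This is a contradiction, so no such point is bad.

The theorem of Fefferman and Shvartsman now gives a $CR$-Lipschitz selection $v(\nu,\sigma)$ on all pairs, and $|v|\lesssim1$. Define the components of $\beta_j$ by
$$\beta_j^\alpha(y)=\inf_{\nu,\sigma}\big(v^\alpha(\nu,\sigma)+CR\,|y-Y_\nu(z,\sigma)|\big),$$
truncated at $\pm\sup|v|$. They have the required bounds, and $|\beta_j(Y_\nu(z,\sigma))-v(\nu,\sigma)|\lesssim\eta$. ∎
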